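\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\anglim}{\angle\lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}\ }

\begin{document}

\title[Fractional singularities: a short proof]{Fractional singularities of holomorphic semigroups in the unit disc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
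Bracci and Gumenyuk characterized the regular fractional singularities of an infinitesimal generator in the unit disc by means of the associated semigroup and K\oe nigs function. We give a short proof of their theorem. Besides the existence of the generator and of the K\oe nigs function, it uses only the Schwarz--Pick lemma, Koebe's one-quarter theorem, Vitali's theorem and the reflection principle. No result on the boundary behaviour of semigroups is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continuous iteration of holomorphic maps is a common ground of geometric function theory, the theory of composition operators and the theory of branching processes. The monograph~\cite{Book} gives a full account of the subject.

A family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of the unit disc $\D$ is a \textsl{one-parameter semigroup} if $\phi_0=\mathrm{id}$, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t$ depends continuously on~$t$ with respect to locally uniform convergence. As in~\cite{BG}, we exclude throughout the case in which some $\phi_t$, $t>0$, is an automorphism. The semigroup is the flow of a holomorphic vector field $G$, its \textsl{infinitesimal generator}, and a univalent map~$h$, its \textsl{K\oe nigs function}, conjugates it to a linear flow.

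A recurrent problem is to read the behaviour of $G$ at a point $x\in\de\D$ from that of $\phi_t$ and~$h$. Contreras, D\'{\i}az-Madrigal and Pommerenke~\cite{CDP2} showed that regular zeros of $G$ match boundary regular fixed points of the semigroup. Regular poles were described by Bracci, Contreras and D\'{\i}az-Madrigal~\cite{BCD}. For the orders in between, Bracci and Gumenyuk~\cite{BG} say that $G$ has a \textsl{regular singularity of order $\alpha$} at $x$ when $G(rx)/(1-r)^\alpha$ tends to a point of $\C^*:=\C\setminus\{0\}$ as $r\to1^-$. Their main result is the following; the case $\alpha=-1$ goes back to~\cite{BCD}.

\begin{theorem}[{\cite[Theorem~1.1]{BG}}]\label{TH_main}
Let $(\phi_t)$ be a one-parameter semigroup with infinitesimal generator $G$ and K\oe nigs function $h$. Given $x\in\de\D$ and $\alpha\in[-1,1)\setminus\{0\}$, call a time $t>0$ \textsl{admissible} if
\[
\anglim_{z\to x}\phi_t'(z)(1-\overline xz)^\alpha
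\]
exists in $\C^*$. The five conditions below are equivalent:
\begin{itemize}
\item[(i)] $x$ is a regular singularity of $G$ of order $\alpha$;
\item[(ii)] every $t>0$, with at most one exception, is admissible;
\item[(iii)] there is at least one admissible time if $\alpha<0$, and there are at least two if $\alpha>0$;
\item[(iv)] $h'(z)(1-\overline xz)^\alpha$ has an angular limit in $\C^*$ at $x$;
\item[(v)] $h$ has a finite angular limit $h(x)$ at $x$, and $(h(z)-h(x))(1-\overline xz)^{\alpha-1}$ has an angular limit in $\C^*$ at $x$.
\end{itemize}
When they hold, $x$ is not a boundary fixed point of $(\phi_t)$. If in addition $\alpha<0$, then $x$ is not a contact point of $(\phi_t)$.
\end{theorem}

The only earlier proof of the whole statement known to us is that of~\cite{BG}. It goes through a structure theorem for contact arcs \cite[Theorem~1.2]{BG}, a topic developed further in \cite{Book,BCD26}. That theorem rests on Carath\'eodory's extension theorem and on three results from \cite{CDP,Gum}: the existence of $\phi_t(x)$ at every boundary point, its continuity in~$t$, and the description of boundary fixed points by $h(x)=\infty$. The proof also calls on Lindel\"of's theorem for normal functions, on a lifting of semigroups with an interior fixed point, and on the theory of boundary regular fixed points.

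Here we prove Theorem~\ref{TH_main} with none of these tools. As in \cite{BCD,BG}, we start from the identity $\phi_t'\,G=G\circ\phi_t$. We add three observations.
\begin{itemize}
\item[(1)] Rescaling turns radial asymptotics of a univalent function into angular ones. Hence it is enough to follow a single radius.
\item[(2)] If $h(x)$ is finite, one reflection shows that $G(\phi_t(rx))$ has a limit in $\C^*$ for all $t>0$ but at most one.
\item[(3)] If $t$ is admissible and $\phi_t(x)\in\de\D\setminus\{x\}$, the Schwarz--Pick lemma bounds $|G|$ from below, which makes $h(x)$ finite. Two admissible times cannot both fix $x$, since exponents multiply under composition whereas times add.
\end{itemize}

The device in (1) is Montel's, from his proof of the sectorial limit theorem, and we claim no novelty for the resulting lemma; see \cite{GS} for statements of this kind. The ideas behind (2), sweeping out a half-strip by translations and reflecting $h^{-1}$, occur in the proofs of \cite[Proposition~3.3 and Lemma~4.3]{BG}. Our point is that they apply directly, with no knowledge of the boundary orbit of~$x$. We have not seen (3) elsewhere. The theorem on contact arcs is neither used nor reproved.

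Section~\ref{S_prel} fixes the notation and contains (1). Section~\ref{S_contact} is devoted to (2) and~(3). In Section~\ref{S_frac} we deduce Theorem~\ref{TH_main} and comment on its sharpness.

\section{Preliminaries}\label{S_prel}

\subsection{Contact and fixed points}
A point $x\in\de\D$ is a \textsl{contact point} of $(\phi_t)$ if, for some $t>0$, the angular limit of $\phi_t$ at $x$ exists and lies on $\de\D$. It is a \textsl{boundary fixed point} of $(\phi_t)$ if this limit equals $x$ for all $t>0$.

After conjugating by a rotation we may take $x=1$, and we do so from now on. The symbol $f(1)$ stands for the radial limit $\lim_{r\to1^-}f(r)$, when it exists. Powers are principal branches. We write $A\lesssim B$ if $A/B$ stays bounded in the limit under consideration, and $A\asymp B$ if also $B\lesssim A$. Put
\[
\delta(z):=1-|z|^2 .
\]
Thus $z\to1$ non-tangentially precisely when $|1-z|\asymp\delta(z)$.

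For a holomorphic map $\phi:\D\to\D$, the Schwarz--Pick lemma gives
\begin{equation}\label{EQ_SP}
\delta(z)\,|\phi'(z)|\le\delta(\phi(z)),\qquad
\delta(z)\le\frac{1+|\phi(0)|}{1-|\phi(0)|}\,\delta(\phi(z)).
\end{equation}
Apply the second inequality to $\phi_{t-u}$ at the point $\phi_u(z)$. Since $\max_{0\le s\le t}|\phi_s(0)|<1$, we obtain a constant $C_t$ such that
\begin{equation}\label{EQ_mono}
\delta(\phi_u(z))\le C_t\,\delta(\phi_t(z))\qquad\text{for all $z\in\D$ and $0\le u\le t$.}
\end{equation}

\subsection{Infinitesimal generators and K\oe nigs functions}
We take for granted only the following basic facts; see \cite{BP} and \cite[Section~1.4]{Abate}. The generator $G$ is holomorphic in $\D$, and
\begin{equation}\label{EQ_gen}
\frac{\de\phi_t(z)}{\de t}=G(\phi_t(z))=\phi_t'(z)\,G(z).
\end{equation}
If the semigroup has no fixed point in $\D$, set $V(w):=1$ and $\Phi_\zeta(w):=w+\zeta$. Otherwise it has exactly one, say $\tau$; then $\lambda:=G'(\tau)\ne0$, $h(\tau)=0$, and we set $V(w):=\lambda w$ and $\Phi_\zeta(w):=e^{\lambda\zeta}w$. In both cases $\Phi_\zeta$, $\zeta\in\C$, is the flow of $V$ in complex time, the function $h:\D\to\C$ is univalent, and
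\begin{equation}\label{EQ_Koenigs}
h\circ\phi_t=\Phi_t\circ h,\qquad h'\,G=V\circ h .
\end{equation}
In particular, every $\phi_t$ is univalent.

\begin{remark}\label{RM_basic}
If $f$ is univalent in $\D$ and $f(1)$ is finite, then $f(1)\notin f(\D)$, for otherwise $r=f^{-1}(f(r))$ would converge to a point of $\D$. Now $V$ can vanish only at $0=h(\tau)$, and $G$ only at $\tau=\phi_t(\tau)$. Therefore:
\begin{itemize}
\item[(a)] if $h(1)$ is finite, then $V(h(1))\neq0$;
\item[(b)] if $\phi_t(1)\in\D$, then $G(\phi_t(1))\ne0$.
\end{itemize}
Furthermore, $1/G$ equals either $h'$ or $h'/(\lambda h)$. Integrating along the radius, we get:
\begin{itemize}
\item[(c)] if $1/|G(r)|\lesssim(1-r)^{-\alpha}$ for some $\alpha<1$, then $h(1)$ exists and is finite.
\end{itemize}
\end{remark}

\subsection{Radial and angular limits}

\begin{lemma}\label{LM_rescale}
Let $f$ be univalent in $\D$, let $\alpha<1$, $\beta:=1-\alpha$ and $\ell\in\C^*$. The following are equivalent, as $r\to1^-$:
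\begin{itemize}
\item[(A)] $f'(r)(1-r)^\alpha\to\ell$;
\item[(B)] $f(1)$ is finite and $(f(1)-f(r))/(1-r)^\beta\to\ell/\beta$.
\end{itemize}
If they hold, then both limits are also angular limits.
\end{lemma}

\begin{proof}
Integration shows that (A) implies (B). Assume (B), and consider
\[
f_\eps(w):=\frac{f(1)-f(1-\eps w)}{\eps^{\beta}},\qquad |1-\eps w|<1 .
\]
As $\eps\to0^+$, the domains of these functions increase to $\Ha:=\{\Re w>0\}$, and $f_\eps(w)\to(\ell/\beta)w^\beta$ for every $w>0$.

Each $f_\eps$ is univalent, and has no zeros by Remark~\ref{RM_basic}. So Koebe's one-quarter theorem gives $|f_\eps'(w)/f_\eps(w)|\le4/\rho$ whenever the disc of centre $w$ and radius $\rho$ lies in the domain of $f_\eps$. Since $f_\eps(1)$ converges, the $f_\eps$ are thus uniformly bounded on each compact subset of $\Ha$ for small $\eps$. By Vitali's theorem,
\[
f_\eps(w)\to(\ell/\beta)\,w^\beta,\qquad f_\eps'(w)=\eps^\alpha f'(1-\eps w)\to\ell\,w^{-\alpha}
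\]
locally uniformly in $\Ha$. Let $z\to1$ non-tangentially, and take $\eps:=|1-z|$ and $w:=(1-z)/\eps$. Then $w$ stays in a compact subset of $\Ha$, and we obtain the angular forms of (B) and~(A).
\end{proof}

\section{Limits along orbits and contact points}\label{S_contact}

We first examine the function $G\circ\phi_t$ on the radius.

\begin{proposition}\label{PR_reflect}
If $h(1)$ is finite, there is $T\in[0,+\infty]$ such that $\lim_{r\to1^-}G(\phi_t(r))$ exists in $\C^*$ for every $t>0$ different from $T$.
\end{proposition}

\begin{proof}
The entire function $E(\zeta):=\Phi_\zeta(h(1))$ has no critical points, by Remark~\ref{RM_basic}(a). On the open set $W:=E^{-1}(h(\D))$ define $F:=h^{-1}\circ E$. Then $F'\neq0$, and \eqref{EQ_Koenigs} shows that
\begin{equation}\label{EQ_W}
\zeta+t\in W\quad\text{and}\quad F(\zeta+t)=\phi_t(F(\zeta))\qquad\text{for $\zeta\in W$, $t\ge0$.}
\end{equation}
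As $0\notin W$, it follows that $W\cap\R=(T,+\infty)$ for some $T\in[0,+\infty]$.

Inverting $E$ near $0$, we find a continuous curve $\gamma:[r_0,1)\to W$ with $F(\gamma(r))=r$ and $\gamma(r)\to0$ as $r\to1^-$. Differentiating \eqref{EQ_W} in $t$ gives
\begin{equation}\label{EQ_Fprime}
G(\phi_t(r))=F'(\gamma(r)+t).
\end{equation}
If $t>T$, then $t\in W$, and \eqref{EQ_Fprime} tends to $F'(t)\neq0$.

Let $0<t<T$. Increase $r_0$ so that $|\gamma|<t/2$. Then $\gamma$ does not meet $\R$. We suppose that $\Im\gamma>0$, the other case being symmetric. The function $\Im\gamma$ takes every value between $0$ and $\eta:=\Im\gamma(r_0)$. Hence, by \eqref{EQ_W}, $W$ contains the half-strip
\[
S:=\{\zeta:\ \Re\zeta>t/2,\ 0<\Im\zeta<\eta\}.
\]
As $\zeta\in S$ tends to a point $s\in(t/2,T)$, we have $|F(\zeta)|\to1$. Indeed, a cluster value $a\in\D$ would give $E(s)=h(a)$, that is, $s\in W$. By the reflection principle, applied to $i\log F$ in a small half-disc centred at $t$, the restriction $F|_S$ has a holomorphic extension $\widetilde F$ to a neighbourhood of~$t$.

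This extension maps the half-disc into $\D$ and its centre to $\de\D$. Therefore $\widetilde F'(t)\ne0$, since at a critical point the angle $\pi$ would be at least doubled. Finally, $\gamma(r)+t\in S$ for $r$ close to $1$, so \eqref{EQ_Fprime} tends to $\widetilde F'(t)$.
\end{proof}

Next, fix $\alpha\in[-1,1)\setminus\{0\}$ and put $\beta:=1-\alpha$. If $t$ is admissible, then $\phi_t(1)$ exists by Lemma~\ref{LM_rescale}. The following proposition deals with the case in which it lies on the circle.

\begin{proposition}\label{PR_contact}
Let $t$ be admissible, with $|\phi_t(1)|=1$. Then:
\begin{itemize}
\item[(A)] $\alpha>0$;
\item[(B)] if $\phi_t(1)\ne1$, then $h(1)$ exists and is finite;
\item[(C)] if $\phi_t(1)=1$, then no other admissible time $s$ satisfies $\phi_s(1)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $z\to1$ non-tangentially. By \eqref{EQ_SP} and Lemma~\ref{LM_rescale},
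\begin{equation}\label{EQ_chain}
\delta(z)^\beta\asymp\delta(z)|\phi_t'(z)|\le\delta(\phi_t(z))\le2|\phi_t(1)-\phi_t(z)|\asymp\delta(z)^\beta ,
\end{equation}
so all these quantities are comparable.

(A) By \eqref{EQ_mono} with $u=0$, we have $\delta(r)\lesssim\delta(\phi_t(r))\asymp\delta(r)^\beta$. Hence $\beta\le1$. As $\alpha\neq0$, this means that $\alpha>0$.

(B) We integrate \eqref{EQ_gen} in time and use \eqref{EQ_SP}, \eqref{EQ_mono} and \eqref{EQ_chain}, in this order:
\[
\frac{|\phi_t(r)-r|}{|G(r)|}=\Big|\int_0^t\phi_u'(r)\,du\Big|
\le\int_0^t\frac{\delta(\phi_u(r))}{\delta(r)}\,du
\lesssim\frac{\delta(\phi_t(r))}{\delta(r)}\asymp(1-r)^{-\alpha}.
\]
The numerator on the left tends to $|\phi_t(1)-1|>0$, so Remark~\ref{RM_basic}(c) applies.

(C) By \eqref{EQ_chain}, $\phi_t$ sends each curve tending to $1$ non-tangentially to another such curve. Induction then gives
\[
\delta(\phi_{nt}(r))\asymp\delta(r)^{\beta^n}\qquad\text{for each fixed $n\ge1$.}
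\]
Suppose that $s\ne t$ is admissible and $\phi_s(1)=1$. Then the same estimate holds with $s$ in place of $t$, and by symmetry we may assume $s<t$. Choose $n$ such that $(n+1)s\le nt$. By \eqref{EQ_mono},
\[
\delta(r)^{\beta^{n+1}}\asymp\delta(\phi_{(n+1)s}(r))\lesssim\delta(\phi_{nt}(r))\asymp\delta(r)^{\beta^n}.
\]
This is impossible as $r\to1^-$, because $0<\beta<1$ by~(A).
\end{proof}

\section{Fractional singularities}\label{S_frac}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
By Lemma~\ref{LM_rescale}, applied to $h$ and to $\phi_t$, assertions (iv) and (v) are equivalent, and both (iv) and admissibility may be tested along the radius. From \eqref{EQ_Koenigs} and \eqref{EQ_gen} we have
\begin{align}
\big[h'(r)(1-r)^\alpha\big]\cdot\frac{G(r)}{(1-r)^\alpha}&=V(h(r)),\label{EQ_h}\\
\big[\phi_t'(r)(1-r)^\alpha\big]\cdot\frac{G(r)}{(1-r)^\alpha}&=G(\phi_t(r)).\label{EQ_phi}
\end{align}
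In each identity, if two of the three terms have limits in $\C^*$, then so does the third.

\step{1}{(i) is equivalent to (iv)}
Either assertion makes $h(1)$ finite, by Remark~\ref{RM_basic}(c) or by Lemma~\ref{LM_rescale}, respectively. The right-hand side of \eqref{EQ_h} then tends to $V(h(1))\in\C^*$, and the other assertion follows.

\step{2}{(i) implies (ii), and (ii) implies (iii)}
Under (i), $h(1)$ is finite. By Proposition~\ref{PR_reflect} and \eqref{EQ_phi}, every positive $t\neq T$ is admissible. The second implication is trivial.

\step{3}{(iii) implies (i)}
By \eqref{EQ_phi}, it suffices to find one admissible $t$ for which $G(\phi_t(r))$ has a limit in $\C^*$. If $\phi_t(1)\in\D$ for some admissible $t$, this $t$ works, by Remark~\ref{RM_basic}(b).

Otherwise $|\phi_t(1)|=1$ for all admissible $t$, and we use the three parts of Proposition~\ref{PR_contact}. By (A), $\alpha>0$, so (iii) provides two admissible times. By (C), one of them does not fix the point $1$. By (B), $h(1)$ is finite. Proposition~\ref{PR_reflect} now applies, and at least one of the two times differs from~$T$.

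\step{4}{the final assertions}
By (ii) there are infinitely many admissible times, and by Proposition~\ref{PR_contact}(C) at most one of them fixes $1$. So $1$ is not a boundary fixed point of $(\phi_t)$.

If $\alpha<0$, Proposition~\ref{PR_contact}(A) gives $\phi_t(1)\in\D$ for every admissible $t$, and then $\phi_{t+u}(1)=\phi_u(\phi_t(1))\in\D$ for all $u\ge0$. By (ii) there are arbitrarily small admissible times. Hence $\phi_t(1)\in\D$ for all $t>0$, and $1$ is not a contact point.
\end{proof}

We close with a remark and an example.

\begin{remark}
The proof shows that every angular limit in Theorem~\ref{TH_main} may be replaced by the radial one. It also locates the only possible exception in (ii): it is the time
\[
T=\inf\{t>0:\ \Phi_t(h(x))\in h(\D)\}
\]
at which the linear flow carries $h(x)$ into $h(\D)$. For $\alpha<0$, Step~4 and \eqref{EQ_Koenigs} give $T=0$, so there is no exception. For $\alpha>0$ an exception can occur, as shown in \cite[Section~5]{BG}.
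\end{remark}

\begin{example}
The following semigroup, taken from \cite[Section~5]{BG}, shows that Proposition~\ref{PR_contact}(C) is sharp. Let $H(z):=(1+z)/(1-z)$, and define $\phi_t$ by $H\circ\phi_t=H^{\exp(-t)}$. The point $x=-1$ is a boundary fixed point, so (i) fails there. Yet $\phi_t(z)+1$ behaves like a constant multiple of $(1+z)^{\exp(-t)}$. Thus for each $\alpha\in(0,1)$ there is exactly one admissible time, given by $e^{-t}=1-\alpha$. In particular, one time is not enough in (iii) when $\alpha>0$.
\end{example}

\end{document}
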